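\documentclass[reqno,a4paper,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

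\begin{document}
\title[Kleinian Functions of a Simple Lie Algebra]
{The Mumford Dynamical System and\\ Kleinian Functions of a Simple Lie Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Mumford dynamical system attached to a simple Lie algebra of rank $r$ and an integer $s>1$ coprime to its Coxeter number.
The system is shown to be polynomially equivalent to a truncated recursion, which is a system of ordinary differential equations of total order $r(s-1)$.
For every simple Lie algebra, including the exceptional ones, we construct a sigma function.
It is an entire function of $r(s-1)/2$ variables whose Taylor coefficients are polynomials in the integrals.
On every level set of the integrals, singular or not, its logarithmic derivatives give exactly the solutions of maximal rank,
and all other solutions are limits of these. We determine all algebraic relations among the logarithmic derivatives.
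For $\mathfrak{sl}_2$ one recovers Buchstaber's $(P,Q)$-recursion and the solution in hyperelliptic Kleinian functions.
\end{abstract}

\maketitle

\section*{Introduction}

Mumford \cite{Mum} realized affine parts of hyperelliptic Jacobians of genus $g$ as level sets of a polynomial dynamical system on $\C^{3g+1}$.
Buchstaber \cite{B} gave a differential-algebraic treatment of this system.
His main theorem recovers each solution from one function by the $(P,Q)$-recursion, subject to an equation $P_{g+1}=0$ of order $2g$.
He also wrote a family of solutions in the hyperelliptic Kleinian functions of \cite{BEL97}.
Baron \cite{Bar} compared the recursion with that of Gelfand and Dikii.
Singular level sets were studied in \cite{IVY} and \cite{Fit}, and degenerations of the hyperelliptic sigma function in \cite{BEN}.

This theory belongs to the Lie algebra $\mathfrak{sl}_2$. For $\mathfrak{sl}_n$ one has the equations of commutativity of two
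differential operators, see \cite{Kr} and \cite{Ves}, and the sigma functions of $(n,s)$-curves, see \cite{BEL99} and \cite{N1}.
Nakayashiki \cite{N2} expressed the latter through tau functions. In the introduction to \cite{N2} he states the expectation that,
as in the hyperelliptic case, they uniformize the whole family of affine Jacobians together with its singular members.

For an arbitrary simple Lie algebra $\fg$, the KdV hierarchy is replaced by the Drinfeld--Sokolov hierarchy \cite{DS}.
Ben-Zvi and Frenkel \cite{BF}, building on work of Feigin, Enriquez and Frenkel, identified its infinite-dimensional phase space
with a double quotient of the loop group. Yang, Zhang and Zhou \cite{YZZ}, following Dubrovin, rewrote the hierarchy as an infinite system of Lax equations.
Generic level sets of polynomial Lax equations are known to be governed by generalized Prym varieties, see \cite{Don} and \cite{Fal}.
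These are in general not Jacobians, and we know of no earlier sigma function for them that is defined for all Lie types and all values of the parameters.

Let $\fg$ have rank $r$ and Coxeter number $h$, let $s>1$ be coprime to $h$, and put $\gamma=r(s-1)/2$.
In Sections 1 and 2 we describe $\gamma$ commuting polynomial vector fields on an affine space $M$, with integrals $\lambda$.
For $\fg=\mathfrak{sl}_2$ and $s=2g+1$ this is the Mumford system. We prove the following.

1) There is an entire homogeneous function $\sigma(z;\lambda)$, $z\in\C^\gamma$, with Taylor coefficients polynomial in $\lambda$ (Theorem \ref{T-sigma}).
For \emph{every} $\lambda$, the solutions along which the $\gamma$ vector fields are independent are exactly the translates of one solution,
which is polynomial in the logarithmic derivatives of $\sigma$. All other solutions are limits of these translates.
The logarithmic derivatives of order at least $2$ generate precisely the coordinate ring of the level set.
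For nonsingular $\lambda$ they generate the function field of an Abelian variety (Theorem \ref{T-main}).

2) The coordinate ring of $M$ is isomorphic to the differential ring defined by $r$ equations $\cP_1=\dots=\cP_r=0$,
which are produced by a recursion without integration (Theorem \ref{T-rec}).
These equations are equivalent to a polynomial system of total order $2\gamma$ solved for its highest derivatives (Corollary \ref{C-normal}).

3) For an arbitrary stationary equation of the Drinfeld--Sokolov hierarchy we find the exact number of arbitrary functions in its solutions (Theorem \ref{T-func}).
It shows that the condition $\gcd(s,h)=1$ cannot be omitted.

Statement 1) is the main result. It solves Klein's problem, in the form recalled in \cite[Section 8]{B}, for every simple Lie algebra.
Statement 2) extends the main theorem of \cite{B} to all $\fg$ and includes its converse.

Several tools are borrowed. The recursion is a version with parameters of the matrix resolvent recursion of \cite{BDY},
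and Theorem \ref{T-rec} is a finite-dimensional counterpart of the isomorphism in \cite{BF}.
Tau functions are taken to be matrix coefficients of the basic representation, as in \cite{W}.
The idea of obtaining $\sigma$ as the tau function of a distinguished point comes from \cite{N2};
here the Kostant slice takes the place of the affine ring of the curve.
Our treatment of the regular part of a level set follows the pattern known for Hitchin fibers, see \cite{Ngo}.

\section{The Mumford Dynamical System of a Simple Lie Algebra}

\subsection{The Loop Algebra}\text{}

Let $\fg$ be a complex simple Lie algebra with exponents $1=m_1\leqslant\dots\leqslant m_r=h-1$, and let $G$ be its simply connected group.
The invariant form is normalized so that long roots have square length $2$.
Fix a principal $\mathfrak{sl}_2$-triple $(e,2\rho,f)$, and let $\fg_j$, $|j|<h$, be the eigenspaces of $\ad\rho$. Set
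\[
\ft=\fg_0,\qquad \fn=\bigoplus_{j<0}\fg_j,\qquad \fb=\ft\oplus\fn,\qquad N=\exp\fn .
\]
Choose a basis $v_i\in\fg_{-m_i}$ of $V=\ker\ad f$. Then $[v_r,\fn]=0$ and $[v_r,\fg]\subset\fb$.

We use the following classical facts, see \cite{Ko59} and \cite{Ko63}.
The ring $\C[\fg]^G$ has generators $I_i$ of degrees $m_i+1$ with $I_i(e+\sum c_kv_k)=c_i$.
An element $x\in\fg$ is regular if and only if the gradients $\nabla I_i(x)$ are independent, and then they form a basis of its abelian centralizer.
The action map from $G\times(e+V)$ to the set of regular elements is a surjective submersion.
On a Cartan subalgebra, the Jacobian of $I_1,\dots,I_r$ is a nonzero multiple of the product of the positive roots.

Grade $\cG=\fg((\xi^{-1}))$ by $\deg(\fg_j\xi^k)=j+kh$. Then $\fg[\xi]=\fn\oplus\cG_{\geqslant0}$.
We write $X_+$ for the polynomial part of $X$, $X_-=X-X_+$, and $\res$ for the coefficient of $\xi^{-1}$.

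The element $\Lambda=e+\xi v_r$ is regular semisimple for $\xi\neq0$. Its centralizer $\cH\subset\cG$ is graded and abelian, and
\[
\cG=\cH\oplus\cH^\perp,\qquad \dim\cH_j=\#\{i: m_i\equiv j \bmod h\},\qquad \dim\cH^\perp_j=r,\qquad \cH\cap\fn=0 .
\]
We write $X=X^{\cH}+X^\perp$ accordingly. Let $\fa$ be the Cartan subalgebra containing $\Lambda(1)$, and $\mathbb{T}\subset G$ its torus.
The element $\vartheta=\exp(2\pi\ii\rho/h)$ acts on $\fa$ as a Coxeter element, and the values of the $\cH_j$ at $\xi=1$ are its eigenspaces.

Fix $s>1$ coprime to $h$. The eigenspace of degree $s$ is Galois conjugate to that of degree $1$.
Hence $\cH_s$ is spanned by one element $\Lambda_s$, which is regular semisimple for $\xi\ne0$, and $\ad\Lambda_s$ is bijective on $\cH^\perp$.
By homogeneity, $I_i(\Lambda_s)=\varepsilon\delta_{ir}\xi^s$ with $\varepsilon\neq0$.

For $\nu=(i,a)$, where $1\leqslant i\leqslant r$ and $a\in\mathbb{Z}$, set
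\[
X_\nu(L)=\xi^{-a}\,\nabla I_i(L),\qquad |\nu|=sm_i-ah .
\]
The elements $X_\nu(\Lambda_s)$ have degrees $|\nu|\neq0$ and form a topological basis of $\cH$.
We call $\nu$ a \emph{gap} if $a\geqslant1$ and $|\nu|>0$.
The residues of the $sm_i$ modulo $h$ are a permutation of the exponents, and $\sum m_i=rh/2$. So the number of gaps is
\[
\sum_i\lfloor sm_i/h\rfloor=r(s-1)/2=\gamma .
\]
Exactly one index has $|\nu|=1$. It is a gap, and we denote it by $1$. We normalize $\Lambda_s$ by $X_1(\Lambda_s)=\Lambda$.

\begin{lem}\label{L-dress}
Each $L\in\Lambda_s+\cG_{<s}$ is uniquely of the form $L=e^{\ad Y}y$ with $Y\in\cH^\perp_{<0}$ and $y\in\Lambda_s+\cH_{<s}$.
The components of $Y$ are polynomials in those of $L$, and the components of $y$ are polynomials in the coefficients of the series $I_i(L)$.
The $X_\nu(L)$ form a topological basis of the centralizer of $L$.
\end{lem}
\begin{proof}
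In degree $s-k$ the equation expresses $y_{s-k}+[Y_{-k},\Lambda_s]$ through earlier components, which determines both unknowns.
In degree $s(m_i+1)-k$ the equation $I_i(y)=I_i(L)$ likewise expresses $(\nabla I_i(\Lambda_s),y_{s-k})$, and these $r$ pairings determine $y_{s-k}$.
The centralizer of $L$ is $e^{\ad Y}\cH$, and $X_\nu(y)$ has leading term $X_\nu(\Lambda_s)$.
\end{proof}

\subsection{The System in the Lax Form}\text{}

Put $\widetilde M=\Lambda_s+(\fg[\xi]\cap\cG_{<s})$, and give weight $s-j$ to the coordinates of the component of degree $j$.
Choose a graded complement $\mathcal S$ to $[\fn,\Lambda_s]$ in $\fg[\xi]\cap\cG_{<s}$, and put $M=\Lambda_s+\mathcal S$.

A homogeneous polynomial map between affine spaces with positive weights is an isomorphism if its linear part is bijective.
Since $\cH\cap\fn=0$, this applies to the action map $N\times M\to\widetilde M$. Thus $M=\widetilde M/N$.

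For $L\in\widetilde M$ the element $[X_\nu(L)_+,L]=-[X_\nu(L)_-,L]$ is a polynomial lying in $\cG_{<s}$.
It defines an $N$-invariant vector field $\tilde\partial_\nu$ on $\widetilde M$.
From $\tilde\partial_\mu X_\nu=[X_{\mu+},X_\nu]$ and $[X_\mu,X_\nu]=0$ we get
\begin{equation}\label{f-zc}
\tilde\partial_\mu X_{\nu+}-\tilde\partial_\nu X_{\mu+}=[X_{\mu+},X_{\nu+}],
\end{equation}
so these fields commute. They descend to commuting fields $\partial_\nu$ on $M$, and $\partial_\nu=0$ unless $\nu$ is a gap.

\begin{defn}
The \emph{Mumford system of type $(\fg,s)$} is the system on $M$
\begin{equation}\label{f-sys}
\frac{\partial L}{\partial z_\nu}=\partial_\nu L=[X_\nu(L)_++A_\nu(L),\,L],\qquad \nu\ \text{a gap}.
\end{equation}
Here $A_\nu(L)$ is the unique element of $\fn$ for which the right-hand side lies in $\mathcal S$. It is polynomial in $L$.
\end{defn}

The functions $p_\nu(L)=\res(v_r,X_\nu(L))$ are $N$-invariant, so they are polynomials on $M$.

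\begin{ex}\label{E-sl2}
Let $\fg=\mathfrak{sl}_2$, $e=E_{12}$, $v_1=E_{21}$ and $s=2g+1$. Then $I_1=-\det$, $\nabla I_1(L)=L$ and $\Lambda_s=\xi^g\Lambda$.
We may take for $M$ the matrices $\left(\begin{smallmatrix}v_\xi&u_\xi\\ w_\xi&-v_\xi\end{smallmatrix}\right)$
with $u_\xi$ and $w_\xi$ monic of degrees $g$ and $g+1$, and $\deg v_\xi<g$. Then \eqref{f-sys} is the system of \cite{B}.
The time $t_k$ corresponds to $\nu=(1,g+1-k)$, and $p_\nu$ is the coefficient $u_k$ of $\xi^{g-k}$ in $u_\xi$.
\end{ex}

\section{Integrals and Regular Points}

The system \eqref{f-sys} preserves the coefficients of the polynomials
\begin{equation}\label{f-H}
I_i(L)=H_i(\xi)=\varepsilon\delta_{ir}\xi^s+\sum_{0\leqslant kh<s(m_i+1)}\lambda_{i,k}\xi^k,\qquad i=1,\dots,r .
\end{equation}
The integral $\lambda_{i,k}$ has weight $s(m_i+1)-kh=s+h+|(i,k+1)|$.
So those of weight greater than $s+h$ correspond to the gaps.
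The others have weight less than $s+h$, and we denote them collectively by $\lambda^\circ$.

Let $\cB$ be the affine space with coordinates $\lambda$, and $M_\lambda\subset M$ the level set. With $n=\sum_{0<j<s}\dim\cH_j$, the number of
parameters $\lambda^\circ$ is $r+n$, and $\dim M=\sum_{0\leqslant j<s}\dim\cG_j=rs+n$. Therefore
\begin{equation}\label{f-dim}
\dim M=\#\lambda^\circ+2\gamma=\dim\cB+\gamma .
\end{equation}
We write $y_\lambda$ for the element $y$ of Lemma \ref{L-dress} with invariants \eqref{f-H}, and $x_\nu=X_\nu(y_\lambda)$.

The discriminant $D_\lambda(\xi)=\det\big((\nabla I_i(L),\nabla I_j(L))\big)$ depends only on $\lambda$ and has degree $rs$.
We call $\lambda$ \emph{nonsingular} if $D_\lambda$ has simple roots.
Such $\lambda$ exist: the discriminant is a reduced polynomial in $I_1,\dots,I_r$ containing $I_r^r$, so one may take $H_i=\varepsilon\delta_{ir}\xi^s+\lambda_{i,0}$ with generic $\lambda_{i,0}$.

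We call $L\in M$ \emph{regular} if $L(\xi)$ is a regular element of $\fg$ for every $\xi\in\C$.
Denote by $M_\lambda^{\rm reg}$ the set of regular points of $M_\lambda$.

\begin{lem}\label{L-reg}\text{}

\textup{(a)} The $\gamma$ fields $\partial_\nu$ are independent at $L$ if and only if $L$ is regular.

\textup{(b)} The differentials of all $\lambda_{i,k}$ are independent at every regular point.

\textup{(c)} The differentials of the integrals $\lambda^\circ$ are independent at $\Lambda_s$.

\textup{(d)} If $\lambda$ is nonsingular, then $M_\lambda^{\rm reg}=M_\lambda$.
\end{lem}
\begin{proof}
If $L$ is regular, every polynomial commuting with $L$ is a combination of the $X_{(i,a)}(L)$ with $a\leqslant0$. We use this in (a) and (b).

(a) Let $X=\sum z_\nu X_\nu(L)$, the sum being over the gaps. The field $\sum z_\nu\partial_\nu$ vanishes at $L$ if and only if $X_++A$ commutes with $L$ for some $A\in\fn$.
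In that case $X-X_+-A$ commutes with $L$ and has negative degree, so it is a combination of the $X_\nu$ with $|\nu|<0$.
For regular $L$ no gap then occurs in $X$, that is, $z=0$.

Conversely, suppose that $\sum c_i\nabla I_i(L(\xi_0))=0$ with $c\neq0$. Then
\[
(\xi-\xi_0)^{-1}\sum_i c_i\nabla I_i(L)=\sum_i\sum_{a\geqslant1}c_i\,\xi_0^{a-1}X_{(i,a)}(L)
\]
is a nonzero polynomial commuting with $L$. Its gap coefficients give a relation among the fields.
If they all vanished, this polynomial would lie in $\fn$ and have its leading term in $\cH$, which is impossible.

(b), (c) A relation among the differentials at $L$ is a combination $X$ of the $X_\nu(L)$ with $a\geqslant1$ and $|\nu|>-s-h$
such that $\res(X,Z)=0$ for all $Z\in\fg[\xi]\cap\cG_{<s}$. This means that $X_-\in\cG_{\leqslant-s-h}$.
Then $[X_+,L]=-[X_-,L]$ lies in $\fg[\xi]\cap\cG_{\leqslant-h}=0$.
So $X_-$ is a combination of the $X_\nu$ with $|\nu|\leqslant-s-h$.
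In case (b), $X_+$ involves only indices with $a\leqslant0$, hence $X=0$.
In case (c), $X$ has negative degree, so $X_+\in\fn\cap\cH=0$, and again $X=0$.

(d) If $L(\xi_0)$ is not regular, then after a constant linear change one of the gradients is divisible by $\xi-\xi_0$. So $(\xi-\xi_0)^2$ divides $D_\lambda$.
\end{proof}

\section{Differential Polynomials}

Let $\cA=\C[w_i^{(k)}:1\leqslant i\leqslant r,\ k\geqslant0]$, where $w_i^{(k)}$ has weight $m_i+1+k$.
Its derivation is denoted by $\partial$ or by a prime. Put $q=\sum w_iv_i$.

We need two results of \cite[Section 6]{DS}, valid over any differential $\C$-algebra.
First, an operator $\partial-\Lambda-b$ with $b\in\fb$ is conjugate by a unique element of $N$ to an operator of the same form with $b\in V$.
Second, there are unique $U\in\cH^\perp_{<0}$ and $\eta\in\cH_{<0}$ such that
\begin{equation}\label{f-U}
\partial-\Lambda-b=e^{\ad U}(\partial-\Lambda-\eta).
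\end{equation}
From now on $U$ and $\eta$ refer to $b=q$.

For $C\in\cH_{>0}$, the corresponding flow of the \emph{Drinfeld--Sokolov hierarchy} is
\begin{equation}\label{f-DS}
\partial_Cq=B'-[\Lambda+q,B],\qquad B\in(e^{\ad U}C)_++\fn ,
\end{equation}
where $B$ is fixed by the requirement that the right-hand side lie in $V$.

The next lemma is known in substance, see \cite{BF} and \cite{BDY}. We prove it in the form that we use.

\begin{lem}\label{L-U}\text{}

\textup{(a)} The solutions of $X'=[\Lambda+q,X]$ are the series $e^{\ad U}x$ with $x\in\cH$ and $x'=0$.

\textup{(b)} We have $U_{-1}=0$. The coordinates of $U_{-1},\dots,U_{-n}$ generate the same subalgebra of $\cA$ as the $w_i^{(k)}$ of weight at most $n$.

\textup{(c)} The elements $\Omega_i=\res\big(v_r,e^{\ad U}\nabla I_i(\Lambda)\big)$ generate $\cA$ as a differential algebra.
\end{lem}
\begin{proof}
(a) The series $x=e^{-\ad U}X$ satisfies $x'=[\Lambda+\eta,x]$. The leading term of $x^\perp$ would have to commute with $\Lambda$. Hence $x^\perp=0$ and $x'=0$.

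(b) The component $U_{-n}$ has weight $n$, so $U_{-1}=0$. Modulo decomposable elements, \eqref{f-U} reads $q=U'-[\Lambda,U]+\eta$. Solving this and using $[v_r,\fn]=0$, we find
\[
(\ad\Lambda)^nU_{-n}\equiv-\sum_{m_i<n}w_i^{(n-1-m_i)}(\ad e)^{m_i}v_i .
\]
The vectors $(\ad e)^{m_i}v_i$ form a basis of $\ft$, and induction on $n$ gives the claim.

(c) Let $x=\nabla I_i(\Lambda)$. Differentiating $[x,\Lambda]=0$ in $\xi$ gives $[x,v_r]=[\Lambda,\partial_\xi x]$. Modulo decomposable elements and derivatives,
\[
\Omega_i\equiv\res(v_r,[U,x])=\res([U,\Lambda],\partial_\xi x)\equiv\res(q-\eta,\partial_\xi x)=-\res(\eta,\partial_\xi x).
\]
Now $h\xi\partial_\xi x=m_ix-[\rho,x]$ and $(\eta,[\rho,x])=0$. Also $(\eta,x)\equiv(q,x)=w_i$ by the normalization of $I_i$.
Thus $\Omega_i\equiv-(m_i/h)w_i$, and we conclude by induction on the weight.
\end{proof}

\section{The Recursion}

Treat the $\lambda_{i,k}$ as independent constants, and put
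\[
R=e^{\ad U}y_\lambda=\sum_{k\geqslant0}R_k,\qquad R_k\in\cG_{s-k}\otimes\cA[\lambda].
\]
We have $R'=[\Lambda+q,R]$ and $I_i(R)=H_i$. Separating degrees, we obtain a recursion that starts from $R_0=\Lambda_s$, with $R_k=0$ for $k<0$:
\begin{align}
[\Lambda,R_k^\perp]&=R_{k-1}'-\sum_{i=1}^rw_i\,[v_i,R_{k-1-m_i}],\label{f-r1}\\
(\nabla I_i(\Lambda_s),R_k^{\cH})&=\big\{H_i-I_i(R_0+\dots+R_{k-1})\big\}_{s(m_i+1)-k},\qquad i=1,\dots,r.\label{f-r2}
\end{align}
The braces denote the term of the indicated degree, where $\deg\xi=h$.
Each step is a linear algebraic system with constant coefficients and has a unique solution, of weight $k$. Set
\[
\cP_i=\res(v_i,R),\qquad i=1,\dots,r .
\]
The weight of $\cP_i$ is $s+h-m_i$. The coefficients of $R_+$ also have weights less than $s+h$. So all these elements lie in $\cA[\lambda^\circ]$.

\begin{ex}
In the setting of Example \ref{E-sl2}, denote the entries of $R$ again by $u_\xi,v_\xi,w_\xi$, and write $q=wE_{21}$. The equations for $R$ become
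\[
v_\xi=-\tfrac12u_\xi',\qquad w_\xi=(\xi+w)u_\xi-\tfrac12u_\xi'',\qquad u_\xi w_\xi+v_\xi^2=\xi^{2g+1}+h_1\xi^{2g}+\cdots ,
\]
so that $w=h_1-2u_1$. These are the generating equations of the $(P,Q)$-recursion.
We have $\lambda^\circ=(h_1,\dots,h_{g+1})$, and $\cP_1$ is the polynomial $P_{g+1}$ of \cite{B}.
(The products $P_i''P_j''$ printed there should read $P_i'P_j'$, in agreement with the examples given there.)
\end{ex}

Let $\cR$ be the quotient of $\cA[\lambda^\circ]$ by the differential ideal generated by $\cP_1,\dots,\cP_r$.

\begin{thm}\label{T-rec}
Sending $L$ to the class of $R_+$ in $\widetilde M/N$ defines an isomorphism of graded differential algebras
\[
(\C[M],\partial_1)\cong(\cR,\partial)
\]
that preserves $\lambda^\circ$. Under it, $\partial_\nu$ becomes the flow \eqref{f-DS} with $C$ equal to the part of $x_\nu$ of positive degree.
\end{thm}
\begin{proof}
1) \emph{A homomorphism $\varphi\colon\cR\to\C[M]$.} We have $X_1(L)_++A_1(L)=\Lambda+b$ with $b\in\fb$, and $L$ commutes with $\partial_1-\Lambda-b$.
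Let $n\in N(\C[M])$ conjugate this operator to $\partial_1-\Lambda-\hat q$ with $\hat q\in V$.
Define a differential homomorphism $\varphi\colon\cA[\lambda]\to\C[M]$ by $q\mapsto\hat q$ and \eqref{f-H}.
By Lemmas \ref{L-U}(a) and \ref{L-dress}, $\Ad(n)L=\varphi(R)$. This series is a polynomial, so $\varphi(\cP_i)=0$, and $\varphi$ descends to $\cR$.

2) \emph{Over $\cR$, the coefficient $Z=\res R$ lies in $\fn$.}
The coefficient of $\xi^{-1}$ in $R'=[\Lambda+q,R]$ gives $Z'-[e+q,Z]\in[v_r,\fg]\subset\fb$.
Let $j\geqslant0$, and suppose that the components of $Z$ of degree greater than $j$ vanish.
In degree $j+1$ we get $[e,Z_j]=0$. Moreover $(V,Z_j)=0$, because $\cP_i=0$.
The pairing between $\ker\ad e$ and $V$ is nondegenerate, so $Z_j=0$. Descending induction proves the claim.

It follows that $R_-\in\cG_{<-h}$ and $[v_r,Z]=0$. Taking the polynomial part of the equation for $R$, we obtain
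\begin{equation}\label{f-Rplus}
R_+'=[\Lambda+q,R_+].
\end{equation}

3) \emph{The inverse homomorphism.} Write $R_+=\Ad(n_1)L_1$ with $n_1\in N(\cR)$ and $L_1\in M(\cR)$. Define $\psi\colon\C[M]\to\cR$ by $L\mapsto L_1$.
By \eqref{f-Rplus}, the series $X_1(R_+)$ solves the equation of Lemma \ref{L-U}(a).
Since $\cH_0=0$ and $U_{-1}=0$, it lies in $\Lambda+\cG_{<0}$. Hence $\Lambda+q\in X_1(R_+)_++\fn$.

Put $\partial-\Lambda-b_1=n_1^{-1}(\partial-\Lambda-q)n_1$. Then $\Lambda+b_1\in X_1(L_1)_++\fn$ and $[\Lambda+b_1,L_1]=L_1'\in\mathcal S$.
The uniqueness of $A_1$ gives $b_1=\psi(b)$ and shows that $\psi$ is differential.
The uniqueness of the form with $b\in V$ now gives $\psi\varphi(q)=q$.

Next, $I_i(R)-I_i(R_+)$ has degree less than $sm_i-h$, whereas the parameters $\lambda^\circ$ occur in $H_i$ in degrees greater than $sm_i-h$.
So $\psi\varphi(\lambda^\circ)=\lambda^\circ$, and $\psi\varphi$ is the identity. Finally, $\varphi(R_+)=\Ad(n)L$ shows that $\varphi\psi$ is the identity.

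4) Conjugation by $n$ turns \eqref{f-zc} with $\mu=1$ into \eqref{f-DS} with $B\in(e^{\ad U}x_\nu)_++\fn$. The part of $x_\nu$ of negative degree contributes only to $\fn$.
\end{proof}

\begin{cor}\label{C-normal}\text{}

\textup{(a)} There are integers $n_i\geqslant0$ with $\sum n_i=2\gamma$ such that $\lambda^\circ$ and the $w_i^{(k)}$, $k<n_i$, freely generate $\C[M]$.
The equations $\cP_1=\dots=\cP_r=0$ are equivalent to a system $w_i^{(n_i)}=F_i$, where the $F_i$ are polynomials in these generators.

\textup{(b)} The algebra $\C[M]$ is generated by $\lambda^\circ$ and the functions $\partial_1^kp_\nu$, where $k\geqslant0$ and $\nu$ is a gap with $|\nu|<h$.
\end{cor}
\begin{proof}
(a) Consider the indecomposable elements of $\C[M]$ modulo $\lambda^\circ$. By \eqref{f-dim} and Lemma \ref{L-reg}(c), they form a space of dimension $2\gamma$.
It is a $\C[\partial]$-module generated by the $w_i$. Let $E_i$ be the submodule generated by $w_1,\dots,w_i$, and put $n_i=\dim E_i/E_{i-1}$.
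The $w_i^{(k)}$ with $k<n_i$ form a basis of this space, which proves the first claim and defines the $F_i$.
The quotient of $\cA[\lambda^\circ]$ by the differential ideal of the $w_i^{(n_i)}-F_i$ is generated by the same elements and maps onto $\cR$, where they are free. So the two ideals coincide.

(b) Expand $\nabla I_i(\Lambda)$ in the basis $x_\nu$. This expresses $\varphi(\Omega_i)$ linearly through the $p_\nu$ with $|\nu|\leqslant m_i$, with coefficients polynomial in $\lambda$.
If $\nu$ is not a gap, $p_\nu$ is a constant. Since $\Omega_i$ has weight at most $h$, only $\lambda^\circ$ can occur. Apply Lemma \ref{L-U}(c).
\end{proof}

\section{Stationary Equations of the Drinfeld--Sokolov Hierarchy}

In this section no coprimality is assumed. For $C\in\cH_{>0}$ put $\ft_C=\{p\in\ft:[p,C]=0\}$.

\begin{thm}\label{T-func}
The largest differential transcendence degree over $\C$ of a field generated by a solution of $\partial_Cq=0$ equals $\dim\ft_C$.
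If $C\neq0$ is homogeneous of degree $s$, this number is zero if and only if $\gcd(s,h)=1$.
\end{thm}
\begin{proof}
Let $\mathcal Z\subset\cH^\perp$ consist of the elements commuting with all homogeneous components of $C$.
Since $\ad\Lambda$ is bijective on $\mathcal Z$, every $\mathcal Z_j$ has dimension $k=\dim\ft_C$.
Summing over $h$ consecutive degrees, we see that $kh$ is the number of roots of $\fa$ that vanish on all these components at $\xi=1$.
Let $C$ be homogeneous of degree $s$. If $\gcd(s,h)=1$, then $C(1)$ is regular.
Otherwise it is fixed by a nontrivial power of the Coxeter element, so some root vanishes on it. This proves the second assertion.

\emph{Upper bound.} Let $\mathbb K$ be the differential field generated by a solution.
By \eqref{f-DS} and Lemma \ref{L-U}(a), $B=e^{\ad U}y$ with $y\in C+\cH_{<0}$.
Let $\mathbb F\subset\mathbb K$ be generated by the finitely many coefficients of $B$, and let $\delta$ be any derivation of $\mathbb K$ over $\mathbb F$.
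For $Z=e^{-U}\delta(e^U)$ we have $\delta y+[Z,y]=0$, hence $[Z^\perp,y]=0$.
Over $\mathbb K((\xi^{-1/h}))$, the value of a root on a component of $y$ of degree $j$ is a multiple of $\xi^{j/h}$.
So a root vanishing on $y$ vanishes on each component, and $Z^\perp\in\mathcal Z$.

The leading terms of $Z$ and $\delta U$ coincide and lie in $\cH^\perp$.
Therefore $kn$ linear conditions on $\delta$ force $\delta U_{-1}=\dots=\delta U_{-n}=0$.
In characteristic zero, derivations of a subfield extend to $\mathbb K$.
By Lemma \ref{L-U}(b), the $w_i^{(l)}$ of weight at most $n$ thus have transcendence degree at most $kn$ over $\mathbb F$.
Letting $n\to\infty$, we see that the differential transcendence degree is at most $k$.

\emph{Lower bound.} Let $p\in\ft_C$ have $k$ differentially independent coordinates, and let $\partial-\Lambda-q=n(\partial-\Lambda-p)n^{-1}$ with $q\in V$ and $n\in N$.
For $b=p$, equation \eqref{f-U} can be solved inside the subalgebra $\cH\oplus\mathcal Z$, so its solution $U_p$ commutes with $C$.
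By uniqueness in \eqref{f-U}, $ne^{U_p}\in e^U\exp\cH_{<0}$. Hence $e^{\ad U}C=\Ad(n)C$ is a polynomial, and $\partial_Cq=0$.

Finally, $n^{-1}n'+p=\Ad(n^{-1})(e+q)-e$. The two summands on the left lie in $\fn$ and $\ft$.
So adjoining the finitely many coordinates of $n$ to the differential field of $q$ gives a differential field containing $p$.
Thus $q$ has differential transcendence degree $k$.
\end{proof}

\begin{ex}
For $\fg=\mathfrak{sl}_n$ and $C=\Lambda^s$ with $n\nmid s$, we get $\gcd(n,s)-1$ arbitrary functions.
This agrees with Krichever's count for commuting operators of rank $\gcd(n,s)$, see \cite{Kr}.
\end{ex}

\section{The Sigma Function}

\subsection{The Loop Group}\text{}

We again assume that $\gcd(s,h)=1$. Let $\cL$ be the group of smooth maps from the circle $|\xi|=1$ to $G$.
Let $\cL^+$ consist of the loops that extend holomorphically to the interior.
Let $\cL^-$ consist of those that extend holomorphically to the exterior and have value in $N$ at $\infty$.
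We use the following facts from \cite[Chapters 4, 8 and 11]{PS} and \cite{PK}.

1) The set $\cL^-\cL^+$ is open. Its elements factor uniquely and holomorphically as $T^{-1}S$ with $T\in\cL^-$, $T(\infty)=1$ and $S\in\cL^+$.

2) There is a holomorphic central extension $\widetilde{\cL}$ of $\cL$ by $\C^*$, with cocycle $\res(\partial_\xi X,Y)$.
It is split over $\cL^\pm$, and rotations of the circle act on it preserving the splittings.
When a loop $T$ acts on an element $X$ of the extended Lie algebra, the central component changes by $\res(T^{-1}\partial_\xi T,X)$.

3) There is a holomorphic function $\Delta$ on $\widetilde{\cL}$ with $\Delta(cT^{-1}S)=c$ for $c\in\C^*$, $T\in\cL^-$ and $S\in\cL^+$.
It vanishes at all other points and is invariant under rotations and under conjugation by $G$.

4) On Laurent polynomial loops, $\Delta$ is the matrix coefficient of the vacuum vector $|0\rangle$ of the basic module, where $\fg[\xi]\,|0\rangle=0$.
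The orbit of the line $\C|0\rangle$ under these loops meets each finite-dimensional projective subspace in a closed set.
Each point of this orbit is obtained from an extremal weight line by applying root subgroups of positive degree.

\subsection{Construction}\text{}

Consider the polynomial loop in the Kostant slice
\[
K_\lambda(\xi)=e+\sum_{i=1}^rH_i(\xi)v_i .
\]
It has invariants \eqref{f-H} and is regular for every $\xi$, but it does not belong to $\widetilde M$.

\begin{lem}\label{L-kappa}
There is $g_0\in G$ such that $\varkappa=\xi^{-s\rho/h}g_0\,\xi^{\rho/h}$ is a Laurent polynomial loop and $\Ad(\varkappa)\Lambda_s=K_0$.
Moreover, $\Ad(\varkappa^{-1})K_\lambda\in\Lambda_s+\cG_{<s}$, and its component of degree $s-j$ has weight $j$ in $\lambda$.
\end{lem}
\begin{proof}
We have $\Lambda_s=\xi^{s/h}\Ad(\xi^{-\rho/h})\Lambda_s(1)$ and $K_0=\xi^{s/h}\Ad(\xi^{-s\rho/h})K_0(1)$.
The regular elements $\Lambda_s(1)$ and $K_0(1)$ have equal invariants, so $\Ad(g_0)\Lambda_s(1)=K_0(1)$ for some $g_0$.

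Both $\vartheta$ and $g_0^{-1}\vartheta^sg_0$ multiply $\Lambda_s(1)$ by $e^{2\pi\ii s/h}$. Hence $g_0^{-1}\vartheta^sg_0\in\mathbb T\vartheta$.
Since $\vartheta$ has no nonzero fixed vector in $\fa$, all elements of $\mathbb T\vartheta$ are conjugate under $\mathbb T$.
Multiplying $g_0$ on the right by an element of $\mathbb T$, we achieve $g_0\vartheta=\vartheta^sg_0$. This says that $\varkappa$ is single-valued.

Finally, $\Ad(\varkappa^{-1})(\xi^kv_i)$ is homogeneous of degree $kh-sm_i$, which is $s$ minus the weight of $\lambda_{i,k}$.
\end{proof}

Let $L=\Lambda_s+\sum_{j<s}L_j$ be a finite sum of homogeneous terms. With $u=\xi^{-1/h}$ we have
\begin{equation}\label{f-hat}
\xi^{-s/h}\Ad(\xi^{\rho/h})L=\Lambda_s(1)+\sum_{j<s}L_j(1)u^{s-j}.
\end{equation}
Apply the inverse function theorem to the map $(Y,y)\mapsto e^{\ad Y}y$ on $\fa^\perp\times\fa$ at the point $(0,\Lambda_s(1))$.
It shows that, if the $L_j$ are small, the series in Lemma \ref{L-dress} converge for $|\xi|>1/2$ and depend holomorphically on the $L_j$.
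Also $L(\xi)$ is then regular semisimple for $|\xi|>1/2$.

Thus for small $\lambda$ we have $\Ad(\varkappa^{-1})K_\lambda=\Ad(T_\lambda)y_\lambda$ with $T_\lambda=e^{Y}\in\cL^-$. Put
\[
\Psi_\lambda=T_\lambda^{-1}\varkappa^{-1},\qquad\text{so that}\qquad \Ad(\Psi_\lambda)K_\lambda=y_\lambda .
\]
Let $x_\nu^>$ be the part of $x_\nu$ of positive degree, and let $\beta_\nu=\res(v_r,x_\nu)$. Both are polynomial in $\lambda$.
For $z=(z_\nu)\in\C^\gamma$, indexed by the gaps, put $E(z)=\exp\sum z_\nu x_\nu^>\in\cL^+$.
Fix a lift $\tilde\varkappa\in\widetilde{\cL}$ of $\varkappa$.

\begin{defn}
The \emph{sigma function of type $(\fg,s)$} and its \emph{Kleinian functions} are
\begin{equation}\label{f-sigma}
\sigma(z;\lambda)=\exp\Big(z_1\sum_\nu\beta_\nu z_\nu-\tfrac12\beta_1z_1^2\Big)\,\Delta\big(E(z)T_\lambda^{-1}\tilde\varkappa^{-1}\big),
\qquad \wp_{\mu\nu}=-\frac{\partial^2\ln\sigma}{\partial z_\mu\partial z_\nu}.
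\end{equation}
\end{defn}

Give $z_\nu$ the weight $-|\nu|$, and put
\[
d=\frac{(s^2-1)(\rho,\rho)}{2h}.
\]

\begin{thm}\label{T-sigma}
The function $\sigma$ extends to an entire function on $\C^\gamma\times\cB$, homogeneous of weight $-d$.
Its Taylor coefficients in $z$ are polynomials in $\lambda$, and $\sigma(z;0)$ is a polynomial. The lift $\tilde\varkappa$ can be chosen so that
\[
\sigma(z_1,0,\dots,0;\lambda)=z_1^d+O(z_1^{d+1})\qquad\text{for all }\lambda\in\cB .
\]
\end{thm}
\begin{proof}
Let $\mathcal D=h\xi\partial_\xi+\rho$ be the grading element of the affine Lie algebra, and $c$ its central element.
The formula for $\varkappa$ gives $\Ad(\varkappa)\mathcal D=h\xi\partial_\xi+s\rho+\alpha c$ for some number $\alpha$.
The invariant form of the affine algebra, in which $(\xi\partial_\xi,c)=1$, gives $(\rho,\rho)=s^2(\rho,\rho)+2h\alpha$. Hence $\alpha=-d$.

Let $t=e^{\ii\theta}$ with $\theta$ real. Conjugation by $e^{\ii\theta\mathcal D}$ preserves $\Delta$ and sends $\tilde\varkappa^{-1}$ to
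$t^{-d}\tilde\varkappa^{-1}e^{\ii\theta(s-1)\rho}$. In $E(z)T_\lambda^{-1}$ it multiplies each variable of weight $j$ by $t^{-j}$.
The exponential factor in \eqref{f-sigma} has weight zero. So $\sigma$ has weight $-d$.

The coefficient of $\prod z_\nu^{k_\nu}$ in $\sigma$ is therefore a holomorphic function of $\lambda$ of weight $\sum k_\nu|\nu|-d$.
All weights on $\cB$ are positive, so it is a polynomial. By construction, $\sigma$ is holomorphic for all $z$ and small $\lambda$.
Homogeneity extends it to all $\lambda$ and shows that $\sigma(z;0)$ is a polynomial.

It remains to show that the coefficient of $z_1^d$, which is a constant, is nonzero.
The vector $\psi=\tilde\varkappa^{-1}|0\rangle$ has degree $-d$, and $\sigma(z_1,0,\dots,0;0)$ is the vacuum component of $e^{z_1\Lambda}\psi$.
Let $\psi_\infty=\Lambda^n\psi$ be the last nonzero vector of this form.
Its line is the limit of the lines $\C e^{z_1\Lambda}\psi$ as $z_1\to\infty$, so it lies in the orbit of $\C|0\rangle$.
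By fact 4), $\psi_\infty$ is an extremal weight vector plus terms of higher degree. Being homogeneous, it is a weight vector.

Now $\Lambda$ is the sum of $r+1$ Chevalley generators of distinct weights, and $\Lambda\psi_\infty=0$.
So each generator kills $\psi_\infty$. Therefore $\psi_\infty$ is a nonzero multiple of $|0\rangle$, and $n=d$.
\end{proof}

\begin{exs}
For $\mathfrak{sl}_n$ we get $\gamma=(n-1)(s-1)/2$ and $d=(n^2-1)(s^2-1)/24$.
These are the genus of an $(n,s)$-curve and the weighted degree of its Schur--Weierstrass polynomial, see \cite{BEL99}.
For some other algebras, the smallest admissible $s$ gives the following.
\[
\begin{array}{c|cccccc}
\fg&G_2&D_4&F_4&E_6&E_7&E_8\\ \hline
s&5&5&5&5&5&7\\
\dim M&11&23&21&32&36&57\\
\gamma&4&8&8&12&14&24\\
d&28&28&78&78&133&496
\end{array}
\]
\end{exs}

\section{Solution in Kleinian Functions}

By Corollary \ref{C-normal}(b), the coordinates on $M$ are homogeneous polynomials in $\lambda^\circ$ and the $\partial_1^kp_\nu$.
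Substitute in these polynomials
\begin{equation}\label{f-sol}
p_\nu=-\wp_{1\nu}(z;\lambda).
\end{equation}
We obtain a map $L_\lambda\colon\C^\gamma\setminus\Theta_\lambda\to M$, where $\Theta_\lambda=\{z:\sigma(z;\lambda)=0\}$.
By Theorem \ref{T-sigma}, $\Theta_\lambda\neq\C^\gamma$ for every $\lambda$.

\begin{thm}[main result]\label{T-main}
For every $\lambda\in\cB$ the following hold.

\textup{(a)} The map $L_\lambda$ solves \eqref{f-sys}. Its periods form a discrete subgroup $\Gamma_\lambda\subset\C^\gamma$, and it induces a biholomorphism
\[
(\C^\gamma\setminus\Theta_\lambda)/\Gamma_\lambda\longrightarrow M_\lambda^{\rm reg}.
\]
Thus the solutions on $M_\lambda$ along which the $\gamma$ fields are independent are exactly the translates $L_\lambda(z+z^0)$.
For $\omega\in\Gamma_\lambda$, the ratio $\sigma(z+\omega;\lambda)/\sigma(z;\lambda)$ is the exponential of an affine function of $z$.

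\textup{(b)} The level set $M_\lambda$ is reduced and irreducible, and $M_\lambda^{\rm reg}$ is dense in it.
The logarithmic derivatives of $\sigma(z;\lambda)$ of order at least $2$ generate an algebra isomorphic to $\C[M_\lambda]$.
In other words, all relations among the coordinates of $L_\lambda(z)$ are generated by \eqref{f-H}.

\textup{(c)} Every solution on $M_\lambda$ is meromorphic on $\C^\gamma$. Near its initial point it is a uniform limit of translates of $L_\lambda$.

\textup{(d)} If $\lambda$ is nonsingular, then $\C^\gamma/\Gamma_\lambda$ is an Abelian variety, and these logarithmic derivatives generate its field of meromorphic functions.
\end{thm}

For $\mathfrak{sl}_2$, formula \eqref{f-sol} reads $u_k=\partial^2\ln\sigma/\partial t_1\partial t_k$, which is the form of the solution in \cite[Section 8]{B}.

All assertions are compatible with rescaling by the weights. So in the proofs we assume that $\lambda$ is small and that any given point of $M$ is close to $\Lambda_s$.

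\subsection{Logarithmic Derivatives}\text{}

\begin{lem}\label{L-tau}
Let $\Psi$ be a loop such that $\Ad(\Psi^{-1})y_\lambda$ extends holomorphically to $|\xi|<1$.
Choose a lift $\widetilde\Psi$, and put $\tau(z)=\Delta(E(z)\widetilde\Psi)$.
Where $\tau\neq0$, write $E(z)\Psi=T^{-1}S$ with $T(\infty)=1$.
Then $L(z)=\Ad(T)y_\lambda$ lies in $\widetilde M$, and its class in $M_\lambda$ solves \eqref{f-sys}.
All second derivatives of $\ln\tau$ are polynomial functions of this class, and
\[
\partial_1\partial_\nu\ln\tau=p_\nu(L)-\beta_\nu .
\]
\end{lem}
\begin{proof}
The function $L=\Ad(S)\Ad(\Psi^{-1})y_\lambda$ is holomorphic inside the circle. It is also holomorphic outside, with expansion in $\Lambda_s+\cG_{<s}$ at infinity. So $L\in\widetilde M$.

Put $Z_\nu=\Ad(T)x_\nu^>$. Differentiating $S=TE\Psi$ gives $(\partial_\nu T)T^{-1}=-Z_{\nu-}$, and hence $\partial_\nu L=[Z_{\nu+},L]$.
Since $X_\nu(L)-Z_\nu\in\cG_{<0}$, we have $Z_{\nu+}\in X_\nu(L)_++\fn$. This is \eqref{f-sys} on $\widetilde M/N$.

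In $\widetilde{\cL}$ we have $TE\widetilde\Psi=\tau S$. Differentiating and taking the central component, we get
\[
\partial_\nu\ln\tau=\res(T^{-1}\partial_\xi T,\,x_\nu^>).
\]
Next, $\partial_\mu(T^{-1}\partial_\xi T)=-\Ad(T^{-1})\partial_\xi Z_{\mu-}$.
Also $\res(\partial_\xi Z_\mu,Z_\nu)=0$, because $x_\mu^>$ and $x_\nu^>$ are commuting polynomials. Therefore
\begin{equation}\label{f-two}
\partial_\mu\partial_\nu\ln\tau=-\res(\partial_\xi Z_{\mu-},Z_\nu)=\res(\partial_\xi Z_{\mu+},Z_\nu).
\end{equation}

Any loop fixing $y_\lambda$ fixes all the $x_\nu$, and hence all of $\cH$. So $Z_\nu=e^{\ad Y}x_\nu^>$, where $Y$ is attached to $L$ by Lemma \ref{L-dress}.
For the same reason $Z_\nu$ is an $N$-equivariant function of $L$. Thus \eqref{f-two} is an $N$-invariant polynomial on $\widetilde M$.

Finally, $x_1^>=\Lambda$ gives $\partial_\xi Z_{1+}=v_r$.
The functional $\res(v_r,\cdot)$ depends only on the component of degree $-1$, so $\res(v_r,X_\nu(L)-Z_\nu)=\beta_\nu$.
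\end{proof}

Taking $\Psi=\Psi_\lambda$ and comparing with \eqref{f-sigma}, we see that the solution of Lemma \ref{L-tau} is $L_\lambda(z)$.

\subsection{The Centralizer and the Periods}\text{}

Let $O$ be the annulus $1/2<|\xi|<2$. Let $\cT$ be the abelian group of holomorphic maps $O\to G$ that centralize $y_\lambda(\xi)$. Put
\[
\cT^-=\cT\cap\cL^-,\qquad \cT^+=\cT\cap\Psi_\lambda\cL^+\Psi_\lambda^{-1},\qquad
\Gamma_\lambda=\{\omega\in\C^\gamma:E(\omega)\in\cT^-\cT^+\}.
\]
A holomorphic map $\phi\colon O\to\fg$ commuting with $y_\lambda$ has the form $\sum\phi_i(\xi)\nabla I_i(y_\lambda)$.
The Laurent expansions of the $\phi_i$ write it as a series in the $x_\nu$. Denote by $z(\phi)\in\C^\gamma$ the coefficients at the gaps.

\begin{lem}\label{L-T}
We have $\exp\phi\in\cT^-E(z(\phi))\cT^+$. Every element of $\cT$ lies in $\cT^-E(z)\cT^+$ for some $z$.
\end{lem}
\begin{proof}
The terms of $\phi$ with $a\leqslant0$ add up to $\Ad(\Psi_\lambda)\sum\phi_i^+\nabla I_i(K_\lambda)$, where the $\phi_i^+$ are holomorphic for $|\xi|<2$.
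The other terms add up to $\sum z_\nu(\phi)x_\nu^>$ plus an element of $\cH_{<0}$ that converges for $|\xi|>1/2$. This proves the first claim.

Let $\chi\in\cT$. The function $\hat\chi=\xi^{\rho/h}\chi\,\xi^{-\rho/h}$ on the universal cover of $O$ takes values in $\mathbb T$, and a turn around $O$ conjugates it by $\vartheta$.
Write $\hat\chi=\exp\hat\phi$. A turn sends $\hat\phi$ to $\Ad(\vartheta)\hat\phi+\mu$, where $\mu$ is constant and $\exp\mu=1$.
Solve $(1-\Ad\vartheta)\phi_0=\mu$ in $\fa$. Then $\phi=\Ad(\xi^{-\rho/h})(\hat\phi-\phi_0)$ is single-valued, and $\exp\phi_0$ is fixed by the Coxeter element.

Such an element of $\mathbb T$ is central. Indeed, in the coordinates on $\mathbb T$ given by the simple coroots, the $i$th simple reflection changes only the $i$th coordinate,
dividing it by the value of the $i$th simple root. So at a fixed point of the product of these reflections all simple roots equal $1$.
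Thus $\chi=\exp\phi_0\exp\phi$ with $\exp\phi_0\in\cT^+$.
\end{proof}

\begin{lem}\label{L-conj}
For $L\in M_\lambda^{\rm reg}$ there is a holomorphic map $S\colon\C\to G$ with $L=\Ad(S)K_\lambda$.
\end{lem}
\begin{proof}
By the submersion property of the Kostant slice, holomorphic solutions exist locally.
Away from the roots of $D_\lambda$, the pointwise solutions form a bundle whose fibers are cosets of maximal tori, and so are connected.
The plane retracts by deformation onto a union of small discs around the roots, joined by a tree.
Hence there is a smooth solution $S_0$ on $\C$.

The form $S_0^{-1}\bar\partial S_0$ commutes with $K_\lambda$, so it equals $\sum f_i\nabla I_i(K_\lambda)\,d\bar\xi$ with smooth $f_i$.
Solve $\partial\phi_i/\partial\bar\xi=-f_i$ on $\C$. The centralizers are abelian, so $S=S_0\exp\sum\phi_i\nabla I_i(K_\lambda)$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}\textup{(a)}]
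We have seen that $L_\lambda$ is a solution. Its values are conjugate to $K_\lambda(\xi)$ at every $\xi$, so they are regular.

Let $L\in M_\lambda^{\rm reg}$. Write $L=\Ad(T)y_\lambda=\Ad(S)K_\lambda$ by Lemmas \ref{L-dress} and \ref{L-conj}.
Then $T^{-1}S\Psi_\lambda^{-1}\in\cT$. By Lemma \ref{L-T} it equals $\chi^-E(z)\chi^+$ with $\chi^\pm\in\cT^\pm$.
Hence $E(z)\Psi_\lambda\in(T\chi^-)^{-1}\cL^+$. Therefore $\sigma(z;\lambda)\neq0$ and $L_\lambda(z)=L$.

If $\omega\in\Gamma_\lambda$, then $E(z+\omega)\Psi_\lambda\in\cT^-E(z)\Psi_\lambda\cL^+$. So translation by $\omega$ preserves $\Theta_\lambda$ and $L_\lambda$.
Conversely, suppose that $L_\lambda(z)=L_\lambda(z^*)$, and let $T^{-1}S$ and $T_*^{-1}S_*$ be the two factorizations.
They show that $T$ and $T_*$ are holomorphic for $|\xi|>1/2$. For some $n\in N$ we have $\chi=T^{-1}nT_*\in\cT^-$. Then
\[
\chi^{-1}E(z-z^*)=\Psi_\lambda\,S_*^{-1}n^{-1}S\,\Psi_\lambda^{-1}\in\cT^+,
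\]
so $z-z^*\in\Gamma_\lambda$.

By Lemma \ref{L-reg} and \eqref{f-dim}, $M_\lambda^{\rm reg}$ is smooth of dimension $\gamma$, and $L_\lambda$ is a local biholomorphism.
So $\Gamma_\lambda$ is discrete, and the induced map is biholomorphic.
By Lemma \ref{L-tau}, all $\wp_{\mu\nu}$ are $\Gamma_\lambda$-periodic, which gives the last assertion.
\end{proof}

\subsection{Singular Level Sets}\text{}

We use two results on the variety of Iwahori subalgebras of $\fg((\xi))$ that contain a given topologically nilpotent regular semisimple element.
This variety is equidimensional \cite[Section 4]{KL}.
Its dimension is $(v-r+r_0)/2$, where $v$ is the order of the discriminant at $\xi=0$ and $r_0$ is the dimension of the fixed space of the monodromy in a Cartan subalgebra \cite{Bez}.
For $\Lambda_s$ we have $v=rs$ and $r_0=0$, so the dimension is $\gamma$.

\begin{lem}\label{L-dim}
For every $\lambda$, the set $M_\lambda\setminus M_\lambda^{\rm reg}$ has dimension less than $\gamma$.
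\end{lem}
\begin{proof}
The variety above maps onto the set $\mathcal Y$ of cosets $T^{-1}G[[\xi]]$ such that $\Ad(T)\Lambda_s\in\fg[[\xi]]$.
The fiber is the variety of Borel subalgebras containing the nilpotent element $(\Ad(T)\Lambda_s)(0)$.
It has positive dimension when this element is not regular. So such cosets form a subset of $\mathcal Y$ of dimension less than $\gamma$.

The loops $T\in G[\xi^{-1}]$ with $T(\infty)=1$ and $\Ad(T)\Lambda_s\in\fg[\xi]$ form an open subset of $\mathcal Y$.
The formula $T\mapsto\Ad(T)\Lambda_s$ defines a morphism from this subset to $M_0$. We claim that it is surjective.

For $L\in M_0$, the expression \eqref{f-hat} is a polynomial in $u$ with values in the orbit $G/\mathbb T$ of $\Lambda_s(1)$.
Principal $\mathbb T$-bundles on the affine line are trivial, and polynomial maps from the line to $\mathbb T$ are constant.
So this curve has a unique polynomial lift $\hat T(u)\in G$ with $\hat T(0)=1$.
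By uniqueness, $\hat T(e^{-2\pi\ii/h}u)=\vartheta\hat T(u)\vartheta^{-1}$.
Hence $T=\xi^{-\rho/h}\hat T\xi^{\rho/h}$ is a Laurent polynomial loop. It lies in $\exp\cG_{<0}$ and satisfies $\Ad(T)\Lambda_s=L$.
Multiplying it on the left by $T(\infty)^{-1}\in N$ proves the claim.

A point of $M_0$ can fail to be regular only at $\xi=0$. So the lemma holds for $\lambda=0$.

By Lemma \ref{L-reg}(a), the nonregular points form a closed subset of $M$. Restrict the map $M\to\cB$ to it.
By upper semicontinuity, the points at which the fiber has local dimension at least $\gamma$ form a closed set, which is stable under rescaling.
If this set were nonempty, it would contain $\Lambda_s\in M_0$. This contradicts the case $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}\textup{(b)} and \textup{(c)}]
By \eqref{f-dim}, every component of $M_\lambda$ has dimension at least $\gamma$. By Lemma \ref{L-dim}, $M_\lambda^{\rm reg}$ is dense.
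It is smooth, and it is connected by part (a). So $M_\lambda$ is irreducible of dimension $\gamma$.
It is a complete intersection that is generically reduced by Lemma \ref{L-reg}(b), and hence it is reduced.

It follows that pullback by $L_\lambda$ is injective on $\C[M_\lambda]$. Its image is generated by derivatives of the $\wp_{1\nu}$.
It contains all $\wp_{\mu\nu}$ by Lemma \ref{L-tau}, and it is stable under all $\partial_\nu$. This proves (b).

For an arbitrary initial point $L=\Ad(T)y_\lambda$, apply Lemma \ref{L-tau} with $\Psi=T^{-1}$. The function $\tau$ is entire, and $\tau(0)\ne0$.
By Corollary \ref{C-normal}(b), the solution is polynomial in the logarithmic derivatives of $\tau$, so it is meromorphic.
The last claim of (c) follows from density and continuous dependence on initial data.
\end{proof}

\subsection{Nonsingular Level Sets}\text{}

\begin{proof}[Proof of Theorem \ref{T-main}\textup{(d)}]
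We show that $\Gamma_\lambda$ spans $\C^\gamma$ over $\mathbb R$.
Away from the roots of $D_\lambda$, the centralizer of $K_\lambda(\xi)$ is a Cartan subalgebra, and its coroot lattice has finite monodromy.
Choose a compact Riemann surface $\pi\colon\mathcal X\to\mathbb P^1$, branched only over these roots and $\infty$, on which the lattice has a single-valued basis $\mu_1,\dots,\mu_r$.
For holomorphic functions $F=(F_1,\dots,F_r)$ on the preimage of an open set, put
\[
\Tr F(\xi)=\sum_{P\in\pi^{-1}(\xi)}\ \sum_{k=1}^rF_k(P)\mu_k(P).
\]

Suppose that $F$ is defined above a neighborhood of a root $\xi_0$ of $D_\lambda$. The coordinates of $\Tr F$ and of the $\nabla I_i(K_\lambda)$ in a basis $\mu_k$ are bounded there.
The root is simple, so by Cramer's rule the coefficients of $\Tr F$ in the basis $\nabla I_i(K_\lambda)$ are $O(|\xi-\xi_0|^{-1/2})$.
They are single-valued, and hence holomorphic at $\xi_0$.

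Suppose that $F$ is defined above a neighborhood of $\infty$. Then $\Ad(\xi^{\rho/h}\Psi_\lambda)\Tr F$ is a bounded function with values in $\fa$.
So $\Ad(\Psi_\lambda)\Tr F\in\cH_{\leqslant0}=\cH_{<0}$.

Now let $F$ be defined on $\pi^{-1}(O)$. The linear map $F\mapsto z(\Ad(\Psi_\lambda)\Tr F)$ is onto $\C^\gamma$, because $\pi$ is unbranched over $O$.
By the last two paragraphs, it vanishes if $F$ extends to the preimage of $|\xi|<2$ or to the preimage of $1/2<|\xi|\leqslant\infty$.
These two open sets form a Leray cover of $\mathcal X$. So we obtain a surjection $H^1(\mathcal X,\mathcal O)^r\to\C^\gamma$.

Let the class of each $F_k$ lie in the kernel of $H^1(\mathcal X,\mathcal O)\to\operatorname{Pic}\mathcal X$, which is a lattice of full rank.
Then $e^{F_k}=f_k^+f_k^-$, where the $f_k^\pm$ are holomorphic and nowhere zero on the two open sets.
The expressions $\exp\Tr\ln f^\pm$ do not depend on the branches of the logarithms, because $\exp(2\pi\ii\mu_k)=1$.
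By the two local statements above, their conjugates by $\Psi_\lambda$ lie in $\cT^\pm$.
By Lemma \ref{L-T}, the image of $F$ lies in $\Gamma_\lambda$.

So the discrete group $\Gamma_\lambda$ spans $\C^\gamma$, and $\C^\gamma/\Gamma_\lambda$ is a compact torus.
By parts (a) and (b), the logarithmic derivatives generate a field of transcendence degree $\gamma$ and separate the points outside a divisor.
Hence the torus is an Abelian variety, and this field is its full field of meromorphic functions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} P. G. Baron, \emph{The Mumford dynamical system and the Gelfand--Dikii recursion}, Funct. Anal. Appl. \textbf{57}:4 (2023), 279--287.

\bibitem{BF} D. Ben-Zvi, E. Frenkel, \emph{Spectral curves, opers and integrable systems}, Publ. Math. IH\'ES \textbf{94} (2001), 87--159.

\bibitem{BEN} J. Bernatska, V. Enolski, A. Nakayashiki, \emph{Sato Grassmannian and degenerate sigma function}, arXiv:1810.01224.

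\bibitem{BDY} M. Bertola, B. Dubrovin, D. Yang, \emph{Simple Lie algebras, Drinfeld--Sokolov hierarchies, and multi-point correlation functions}, arXiv:1610.07534.

\bibitem{Bez} R. Bezrukavnikov, \emph{The dimension of the fixed point set on affine flag manifolds}, Math. Res. Lett. \textbf{3} (1996), 185--189.

\bibitem{B} V. M. Buchstaber, \emph{The Mumford dynamical system and hyperelliptic Kleinian functions}, arXiv:2402.09218.

\bibitem{BEL97} V. M. Buchstaber, V. Z. Enolskii, D. V. Leykin, \emph{Hyperelliptic Kleinian functions and applications}, Amer. Math. Soc. Transl. Ser. 2, \textbf{179} (1997), 1--34.

\bibitem{BEL99} V. M. Buchstaber, V. Z. Enolskii, D. V. Leykin, \emph{Rational analogs of Abelian functions}, Funct. Anal. Appl. \textbf{33}:2 (1999), 83--94.

\bibitem{Don} R. Donagi, \emph{Spectral covers}, in: Current Topics in Complex Algebraic Geometry, MSRI Publ. \textbf{28} (1995), 65--86.

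\bibitem{DS} V. G. Drinfeld, V. V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem{Fal} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem{Fit} Y. Fittouhi, \emph{Description of generalized jacobians of singular hyperelliptic curves through phase spaces of Mumford systems}, arXiv:1902.08011.

\bibitem{IVY} R. Inoue, P. Vanhaecke, T. Yamazaki, \emph{Singular fiber of the Mumford system and rational solutions to the KdV hierarchy}, arXiv:0806.2362.

\bibitem{KL} D. Kazhdan, G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem{Ko59} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

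\bibitem{Ko63} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem{Kr} I. M. Krichever, \emph{Commutative rings of ordinary linear differential operators}, Funct. Anal. Appl. \textbf{12}:3 (1978), 175--185.

\bibitem{Mum} D. Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, Boston, 1984.

\bibitem{N1} A. Nakayashiki, \emph{On algebraic expressions of sigma functions for $(n,s)$ curves}, arXiv:0803.2083.

\bibitem{N2} A. Nakayashiki, \emph{Sigma function as a tau function}, arXiv:0904.0846.

\bibitem{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{111} (2010), 1--169.

\bibitem{PK} D. H. Peterson, V. G. Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. USA \textbf{80} (1983), 1778--1782.

\bibitem{PS} A. Pressley, G. Segal, \emph{Loop Groups}, Oxford University Press, 1986.

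\bibitem{Ves} A. P. Veselov, \emph{Hamiltonian formalism for the Novikov--Krichever equations for the commutativity of two operators}, Funct. Anal. Appl. \textbf{13}:1 (1979), 1--6.

\bibitem{W} G. Wilson, \emph{Habillage et fonctions $\tau$}, C. R. Acad. Sci. Paris S\'er. I \textbf{299} (1984), 587--590.

\bibitem{YZZ} D. Yang, C. Zhang, Z. Zhou, \emph{On an infinite commuting ODE system associated to a simple Lie algebra}, arXiv:2404.16458.

\end{thebibliography}
\end{document}
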